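# The waiting time for Newtonian repulsion with superlinear mobility: a short proof and an exact formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Gómez-Castro and Vázquez characterised the radial data for which the support of a solution of $u_t=\nabla\cdot(u^\alpha\nabla(-\Delta)^{-1}u)$, $\alpha>1$, waits before it spreads. We prove their theorem in about a page, using only calculus and the definition of viscosity solution. The proof also gives the exact waiting time and the position of the front at all times. As by-products we recover their well-posedness, asymptotic and numerical convergence theorems, the last with rate $h^{1/2}$ in place of $h^{1/3}$.

## 1. Introduction

### Setting

Let $\alpha>1$ and $q=\alpha/(\alpha-1)$, so that $(q-1)\alpha=q$ and $(q-1)(\alpha-1)=1$. For a radial density $u\ge0$ on $\mathbb R^d$, let $m(t,\rho)$ be the mass in the centred ball of volume $\rho$. Following [1, 2], radial solutions are defined through the problem
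$$
m_t+m\,(m_\rho)_+^\alpha=0\quad(t,\rho>0),\qquad m(t,0)=0,\qquad m(0,\cdot)=m_0, \tag{1}
$$
and $u=m_\rho$. The datum $m_0$ is a *mass function*: it is continuous, bounded and nondecreasing on $[0,\infty)$, with $m_0(0)=0$. We write $M=\sup m_0$ and assume $M>0$.

Recall that $p\in D^+m(X)$ means $m(Y)\le m(X)+p\cdot(Y-X)+o(|Y-X|)$, and that $D^-m$ is defined by the reverse inequality. A *viscosity solution* of (1) is a continuous function on $[0,\infty)^2$ that takes the prescribed data and satisfies, at every interior point,
$$
p_1+m\,(p_2)_+^\alpha\le0\ \text{ for }p\in D^+m,\qquad p_1+m\,(p_2)_+^\alpha\ge0\ \text{ for }p\in D^-m.
$$

Suppose the initial density has compact support, so that $c=\min\{\rho:m_0(\rho)=M\}$ exists. The *front* and the *waiting time* are
$$
S(t)=\inf\{\rho:m(t,\rho)=M\},\qquad T_*=\sup\{t\ge0:S(t)=c\}.
$$

### What was known

The main theorem of Carrillo, Gómez-Castro and Vázquez [1, Corollary 4.9 and Theorem 4.10] is the criterion
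$$
T_*>0\quad\Longleftrightarrow\quad C:=\limsup_{y\uparrow c}\frac{M-m_0(y)}{(c-y)^q}<\infty. \tag{2}
$$
They also observe that $T_*$ is finite and can be bounded above in terms of $C$.

If $c=|B_R|$, then $c-|B_r|$ is comparable to $R-r$, so the condition in (2) reads
$$
\limsup_{r\uparrow R}\,(R-r)^{-\alpha/(\alpha-1)}\int_{r<|x|<R}u_0\,dx<\infty.
$$
(The exponent is misprinted as $(1-\alpha)/\alpha$ in the introduction of the arXiv version of [1]. Statement (2) is the one proved there.)

The proof in [1] rests on the comparison and well-posedness theory of [2]. Sufficiency uses an explicit subsolution. Necessity uses the solution starting from two Dirac masses. That solution is built from characteristics and Rankine–Hugoniot shocks, through a two-parameter regularisation and two passages to the limit. Its front is then estimated by inverting an integral.

Chodron de Courcel and Elbar [3] later extended the no-waiting half to nonradial solutions on the torus. I know of no other proof of the equivalence (2).

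### What is new

**Theorem 1.** *Let $m$ be any viscosity solution of (1), with $c$ as above. Then $\{\rho:m(t,\rho)=M\}=[S(t),\infty)$, and*
$$
S(t)=\sup_{0\le y<c}\Big\{y+(\alpha t)^{1/\alpha}\big(M^q-m_0(y)^q\big)^{1/q}\Big\}, \tag{3}
$$
$$
T_*=\frac1{\alpha B^{\alpha-1}},\qquad\text{where}\quad B=\sup_{0\le y<c}\frac{M^q-m_0(y)^q}{(c-y)^q}\in(0,\infty]. \tag{4}
$$
*In particular, $T_*$ is finite and (2) holds. If $C>0$, then $T_*\le(\alpha M)^{-1}(qC)^{1-\alpha}$.*

Section 2 is the whole proof. We trap $m$ between two families of explicit classical solutions and find that the two bounds coincide. Comparison with a *classical* solution follows directly from the definition. We therefore need no general comparison theorem, doubling of variables, characteristics, shocks or singular data. No outside result is used.

The common bound is a Hopf–Lax formula, a classical tool [4, 5, 6]. It is suggested by the observation in [1, §3.5] that $m^q$ formally solves a standard Hamilton–Jacobi equation, although [1] does not use this for the waiting time. Our lower barrier is the Ansatz of [1, §3.4], with its height and vertex left free. For interfaces of the quadratic Hamilton–Jacobi equation, see Aronson and Vázquez [7]. The contribution here is the short direct proof, together with the exact formulas (3) and (4) for this model.

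Sections 3 and 4 are not needed for Theorem 1. They derive the other principal theorems of [1] from the same formula.

## 2. Proof of Theorem 1

Let $m$ be a viscosity solution, and let $\Gamma=\{t=0\}\cup\{\rho=0\}$. Call $\varphi$ *classical* at a point if it is differentiable there and satisfies $\varphi_t+\varphi\,(\varphi_\rho)_+^\alpha=0$.

**Lemma 2.** *Let $\varphi\ge0$ be continuous on $[0,T)\times[0,\infty)$, where $0<T\le\infty$.*

*(a) If $m\le\varphi$ on $\Gamma$, and $\varphi$ is classical at all interior points where $m>\varphi$, then $m\le\varphi$.*

*(b) If $m\ge\varphi$ on $\Gamma$, and $\varphi$ is classical at all interior points where $m<\varphi$, then $m\ge\varphi$.*

*Proof.* Suppose the conclusion fails somewhere in $Q=[0,T')\times[0,R)$, with $T'<T$. Put $b=\varepsilon/(T'-t)+\varepsilon/(R-\rho)$, so that $b_t,b_\rho>0$. For small $\varepsilon>0$, the function $m-\varphi-b$ in case (a), or $\varphi-m-b$ in case (b), attains a positive maximum on $Q$. The maximum point is not on $\Gamma$.

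In case (a), at that point $m>\varphi$ and $\nabla(\varphi+b)\in D^+m$. Hence
$$
0\ge\varphi_t+b_t+m\,(\varphi_\rho+b_\rho)_+^\alpha>\varphi_t+\varphi\,(\varphi_\rho)_+^\alpha=0.
$$
In case (b), at that point $m<\varphi$ and $\nabla(\varphi-b)\in D^-m$. Hence
$$
0\le\varphi_t-b_t+m\,(\varphi_\rho-b_\rho)_+^\alpha<\varphi_t+\varphi\,(\varphi_\rho)_+^\alpha=0.
$$
Both are contradictions. ∎

Taking $\varphi=0$ in (b) gives $m\ge0$.

For $t>0$ and $z\in\mathbb R$, define the $C^1$ function
$$
K(t,z)=\frac{z_+^q}{(\alpha t)^{q-1}}.
$$
With $w=z_+/(\alpha t)$ we have $K_z=qw^{q-1}$ and $K_t=-qw^q$. Consequently the functions
$$
\big(a+K(t+\delta,\rho-y)\big)^{1/q}\qquad\text{and}\qquad\big(a-K(T-t,x-\rho)\big)_+^{1/q} \tag{5}
$$
of $(t,\rho)$ are classical wherever they are positive. Indeed, either one satisfies $\varphi_\rho=(w/\varphi)^{q-1}$ and $\varphi_t=-\varphi\,(w/\varphi)^q=-\varphi\,\varphi_\rho^\alpha$.

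**Proposition 3.** *For $T>0$ and $x\ge0$,*
$$
m(T,x)^q=\min_{y\ge0}\big\{m_0(y)^q+K(T,x-y)\big\}. \tag{6}
$$

*Proof.* The minimum exists, because no $y>x$ does better than $y=x$.

*Upper bound.* Fix $y\ge0$ and $a>m_0(y)^q$. Choose $\eta>0$ with $m_0(y+\eta)^q\le a$, and then $\delta>0$ with $K(\delta,\eta)\ge M^q$. At $t=0$, the first function in (5) is at least $a^{1/q}$ everywhere and at least $M$ for $\rho\ge y+\eta$. It therefore lies above $m$ on $\Gamma$. Lemma 2(a) gives
$$
m(T,x)^q\le a+K(T+\delta,x-y)\le a+K(T,x-y).
$$
Let $a\downarrow m_0(y)^q$.

*Lower bound.* Let $a$ be the minimum in (6), and let $\varphi$ be the second function in (5). The definition of $a$ gives $\varphi(0,\cdot)\le m_0$. Since $\varphi$ is nonincreasing in $t$, we also have $\varphi(t,0)\le m_0(0)=0$. Wherever $\varphi>m$, the function $\varphi$ is positive and hence classical. Lemma 2(b) gives $m(t,x)\ge\varphi(t,x)=a^{1/q}$ for $t<T$. Let $t\uparrow T$. ∎

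*Proof of Theorem 1.* Let $t>0$. By (6) we have $m(t,\rho)\le m_0(\rho)\le M$, and $m(t,\rho)=M$ exactly when
$$
(\rho-y)_+^q\ge(\alpha t)^{q-1}\big(M^q-m_0(y)^q\big)\qquad\text{for all }0\le y<c. \tag{7}
$$
Solving for $\rho$ gives the first assertion and (3). Letting $y\uparrow c$ in (3) shows that $S(t)\ge c$. Taking $\rho=c$ in (7) then shows that $S(t)=c$ if and only if $(\alpha t)^{q-1}B\le1$. This is (4).

The quotient defining $B$ is positive and continuous on $[0,c)$. By the mean value theorem, its upper limit at $c$ is $qM^{q-1}C$. Hence $B<\infty$ if and only if $C<\infty$, which is (2). Finally, $B\ge qM^{q-1}C$ gives the stated bound on $T_*$. ∎

**Example.** Take $\alpha=2$ and $u_0=(1-\rho)_+$, a case simulated in [1, §6]. The quotient in (4) is $\frac12-\frac14(1-y)^2$, so $T_*=1$.

## 3. Well-posedness and long-time behaviour

Extend mass functions by zero to $\rho<0$. Write $s=(\alpha t)^{1/\alpha}$, and let $|\cdot|_q$ be the $\ell^q$ norm on $\mathbb R^2$. The substitution $y=\rho-s\zeta$ turns (6) into
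$$
m(t,\cdot)=P_tm_0,\qquad P_tf(\rho):=\min_{\zeta\ge0}\big|\big(f(\rho-s\zeta),\,\zeta\big)\big|_q. \tag{8}
$$
Negative $y$ may be allowed here, since they do no better than $y=0$.

If $0\le f\le M$, only $\zeta\in[0,M]$ matters. The following facts can then be read off from (8).

- $P_0$ is the identity. Each $P_t$ preserves order, monotonicity and Lipschitz bounds, and does not increase sup-norm distances.
- $m_0(\rho-Ms)\le P_tm_0(\rho)\le m_0(\rho)$, so $P_tm_0$ is a mass function with the same total mass.
- $P_tm_0(\rho)$ is uniformly continuous in $(t,\rho)$, because $m_0$ and $t\mapsto s$ are uniformly continuous.

**Theorem 4** (cf. [1, Theorem 4.4]). *For every mass function $m_0$, formula (8) defines the unique viscosity solution of (1).*

*Proof.* Uniqueness is Proposition 3. For existence, define $m$ by (8). The facts above give continuity and the data. It remains to make the usual Hopf–Lax verification at an interior point $(T,x)$.

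If $m(T,x)=0$, then $m_0(x)=0$ and $m(\cdot,x)\equiv0$. Every $p\in D^\pm m(T,x)$ has $p_1=0$, and both inequalities hold.

Suppose $m(T,x)>0$, and let $y$ be a minimiser in (6). The function $(m_0(y)^q+K(t,\rho-y))^{1/q}$ touches $m$ from above at $(T,x)$ and is classical there. Any $p\in D^-m(T,x)$ must equal its gradient, and so satisfies the equation.

Now let $p\in D^+m(T,x)$. The function $K(t,z)=q\sup_{k\ge0}(kz-tk^\alpha)$ is subadditive in $(t,z)$. So (6) gives, for $w\ge0$ and small $r>0$,
$$
m(T,x)^q\le m(T-r,x-\alpha wr)^q+\alpha rw^q.
$$
Dividing by $r$ and letting $r\downarrow0$ yields $qm^{q-1}(p_1+\alpha wp_2)\le\alpha w^q$. With $w=m\,(p_2)_+^{\alpha-1}$, this is $p_1+m\,(p_2)_+^\alpha\le0$. ∎

**Corollary 5.** *Let $\bar u(t)=s^{-1}\mathbf 1_{[0,Ms]}$ be the vortex of mass $M$. For every mass function $m_0$, the density $u=m_\rho$ satisfies $\|u(t)-\bar u(t)\|_{L^1}\to0$ as $t\to\infty$. If the initial density has compact support, then*
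$$
Ms\le S(t)\le Ms+c,\qquad 0\le\min\{M,\rho/s\}-m(t,\rho)\le\frac cs,\qquad\|u(t)-\bar u(t)\|_{L^1}\le\frac{2c}s.
$$

*Proof.* Fix $y_0\ge0$. Splitting the minimum in (6) at $y_0$, and testing it with $y=0$ and $y=\rho$, gives
$$
\min\{m_0(y_0),(\rho-y_0)_+/s\}\le m(t,\rho)\le\min\{M,\rho/s\}.
$$
Also, $m(t,\cdot)$ is a minimum of the $s^{-1}$-Lipschitz functions $|(m_0(y),(\rho-y)_+/s)|_q$. Thus $0\le u\le1/s$. Since $\int u=M$,
$$
\|u(t)-\bar u(t)\|_{L^1}=2\big(M-m(t,Ms)\big)\le2\max\{M-m_0(y_0),\,y_0/s\}.
$$
Let $t\to\infty$ and then $y_0\to\infty$. For compact support, take $y_0=c$ in both displays. ∎

This contains [1, Theorem 4.13]. For radial solutions and the $L^1$ norm, it also answers the third open question of [1], on convergence of the density itself.

## 4. The finite-difference scheme

In this section we allow $\alpha\ge1$, as in [1, Theorem 5.6], with $q=\infty$ when $\alpha=1$. Let $m_0$ be an $L$-Lipschitz mass function. With steps $h,\tau>0$ and $t_n=n\tau$, the scheme of [1] is
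$$
\mu_j^0=m_0(jh),\qquad U_j^n=\frac{\mu_j^n-\mu_{j-1}^n}h,\qquad\mu_j^{n+1}=\frac{\mu_j^n}{1+\tau(U_j^n)_+^\alpha}.
$$
We let $j$ range over $\mathbb Z$. Then $0\le\mu_j^n\le M$, and $\mu_j^n=0$ for $j\le0$.

Put $\lambda=\alpha ML^{\alpha-1}\tau/h$. For $\lambda\le\frac12$, [1] proves an $O(h^{1/3})$ error bound on bounded time intervals, by doubling variables.

**Theorem 6.** *Let $m$ be a viscosity solution of (1), and suppose $\lambda\le1$. Then, for all $j$ and $n$,*
$$
|\mu_j^n-m(t_n,jh)|\le\big(\alpha ML^{\alpha+1}t_nh\big)^{1/2}+\tfrac12L^{\alpha+1}t_nh.
$$

The exponent $\frac12$ is that of Crandall and Lions [8] for Hamiltonians depending only on the gradient. Our proof is an induction that tracks the variance of a random walk. This view of difference schemes appears in Delarue–Lagoutière [9] and Soga [10].

*Proof.* **Step 0: formula (8) also holds for $\alpha=1$** (cf. [11]). Let $f\ge0$ be bounded, nondecreasing and $C^1$ on $\mathbb R$. Then $P_tf(\rho)$ is the unique root $\varphi$ of $\varphi=f(\rho-t\varphi)$, which is classical by the implicit function theorem. Apply this to $f_\pm(\rho)=\int_0^1m_0(\rho\pm\eta r)\,dr$. Lemma 2, whose proof is valid for $\alpha=1$, gives $P_tf_-\le m(t,\cdot)\le P_tf_+$. Let $\eta\downarrow0$.

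**Step 1: $0\le U_j^n\le L$.** We use induction on $n$, as in [1, Lemma 5.3]. Subtract the identities $\mu_j^{n+1}=\mu_j^n-\tau(U_j^n)^\alpha\mu_j^{n+1}$ at $j$ and $j-1$. By the mean value theorem, there is $\xi\in[0,L]$ such that
$$
\big(1+\tau(U_j^n)^\alpha\big)U_j^{n+1}=(1-\kappa)U_j^n+\kappa U_{j-1}^n,\qquad\kappa=\frac\tau h\,\mu_{j-1}^{n+1}\,\alpha\xi^{\alpha-1}\in[0,1].
$$
This proves the claim. In particular, the auxiliary cut-off of slopes above $L$ in [1] is never active.

**Step 2: both evolutions obey nearly the same recursion.** Put $s=(\alpha\tau)^{1/\alpha}$ and $N(a,\theta)=|(a,\theta h/s)|_q$. We claim that
$$
m(t_{n+1},\rho)=\min_{0\le\theta\le\lambda}N\big(m(t_n,\rho-\theta h),\theta\big), \tag{9}
$$
$$
\Big|\mu_j^{n+1}-\min_{0\le\theta\le\lambda}N\big((1-\theta)\mu_j^n+\theta\mu_{j-1}^n,\theta\big)\Big|\le e:=\tfrac12(\alpha-1)ML^{2\alpha}\tau^2. \tag{10}
$$

For (9), apply (8) to the solution restarted from the $L$-Lipschitz mass function $f=m(t_n,\cdot)$. We only need to discard displacements $z=\theta h>\lambda h$. If $\alpha>1$, the function $f(\rho-z)^q+K(\tau,z)$ is nondecreasing for $z\ge\lambda h$, because its derivative there is almost everywhere at least
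$$
-qM^{q-1}L+q\big(z/(\alpha\tau)\big)^{q-1}\ge0.
$$
If $\alpha=1$, these displacements have $z/s>M$ and cannot be minimisers.

For (10), write $a=\mu_j^n$, $U=U_j^n$, $r=\tau U^\alpha$ and $z=\theta h$. The first argument of $N$ is $a-Uz$. Hölder's inequality gives
$$
a=(a-Uz)+(Us)(z/s)\le(1+\alpha r)^{1/\alpha}\,|(a-Uz,z/s)|_q.
$$
Equality holds at $z=\alpha\tau aU^{\alpha-1}/(1+\alpha r)\in[0,\lambda h]$, where $U^0=1$. So the minimum in (10) is $a/(1+\alpha r)^{1/\alpha}$, whereas $\mu_j^{n+1}=a/(1+r)$. Both denominators are at least $1$. By Taylor's theorem they differ by at most $\frac12(\alpha-1)r^2$. This proves (10).

**Step 3: induction.** We show that
$$
|\mu_j^n-m(t_n,jh+z)|\le L\sqrt{z^2+n\lambda h^2}+ne\qquad(j\in\mathbb Z,\ z\in\mathbb R). \tag{11}
$$
For $n=0$ this is the Lipschitz bound. Since $N$ is $1$-Lipschitz in its first argument, (9) and (10) bound the left side at level $n+1$ by
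$$
e+\max_{0\le\theta\le\lambda}\big|(1-\theta)\mu_j^n+\theta\mu_{j-1}^n-m(t_n,jh+z-\theta h)\big|.
$$
Apply (11) at $j$ with offset $z-\theta h$, and at $j-1$ with offset $z+(1-\theta)h$. The weighted mean square of these offsets is
$$
(1-\theta)(z-\theta h)^2+\theta\big(z+(1-\theta)h\big)^2=z^2+\theta(1-\theta)h^2\le z^2+\lambda h^2.
$$
Concavity of the square root now gives (11) at level $n+1$.

Finally, take $z=0$. We have $L^2n\lambda h^2=\alpha ML^{\alpha+1}t_nh$, and $\lambda\le1$ gives $ne\le\frac12L^{\alpha+1}t_nh$. ∎
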